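\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\eps}{\varepsilon}

\title[Strichartz estimates for lattices with defects]{Sharp Strichartz estimates for periodic lattices with defects}
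\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to one endpoint, which Strichartz estimates of a periodic lattice operator survive a finitely supported perturbation. The dimension and the number of bands are arbitrary, and nothing is assumed about Fermi surfaces, thresholds or resonances. There is a critical exponent $q_*$, read off from the spectral measure at the defect, such that every free estimate with time exponent $q>q_*$ persists and no estimate with $2<q<q_*$ holds. For generic defects $q_*=2$. The criterion extends to rapidly decreasing potentials when the bands have isolated singularities, and to Klein--Gordon equations. In particular, it covers the discrete fourth-order Schr\"odinger equation in every dimension and for every parameter.
\end{abstract}

\maketitle

\section{Introduction}

A periodic lattice operator is a self-adjoint operator $H_0$ on $\ell^2=\ell^2(\Z^d;\C^N)$ of the form
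\[
\widehat{H_0f}(\xi)=h(\xi)\widehat f(\xi),\qquad \xi\in\T^d,
\]
where $h$ is a real-analytic function with values in the Hermitian $N\times N$ matrices. Every finite-range periodic operator on a periodic graph has this form. The linear input in the study of the associated nonlinear equations is a family of Strichartz estimates
\begin{equation}\label{eq-free}
\|e^{-itH_0}f\|_{L^q(\R;\ell^r)}\le C\|f\|_{\ell^2}.
\end{equation}
An estimate with $q<\infty$ rules out eigenvalues. We therefore assume throughout that $H_0$ has no eigenvalues, that is, no flat bands.

Much is known about \eqref{eq-free}. By Keel and Tao \cite{KT98}, a bound $O(|t|^{-\beta})$ for the fundamental solution gives \eqref{eq-free} whenever $q>2$ and $1/q\le\beta(1/2-1/r)$. For the discrete Laplacian $\Delta$, Stefanov and Kevrekidis \cite{SK05} found $\beta=d/3$. Sharp rates for the wave equation are due to Schultz \cite{S98} for $d=2,3$ and to You and Zhan \cite{YZ26} in high dimensions. Cheng \cite{C26} treated the discrete fourth-order Schr\"odinger equation (DFS), for which $H_0=\Delta^2-\gamma\Delta$. For $d\ge5$ his exponent is $(2d+1)/6$, $d/4$ or $1/2$, according to the value of $\gamma$.

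Real crystals have defects, and the stability theory of localized waves also leads to perturbed operators $H=H_0+V$. Here the results concern particular models. Decay estimates for $-\Delta+V$ on $\Z$ were proved in \cite{PS08,CT09,EKT15}, and for $\Delta^2+V$ on $\Z$ in \cite{HY25}. Weighted estimates on $\Z^2$ are in \cite{KKV08}. Uniform resolvent estimates on $\Z^d$ for $d\ge4$ are in \cite{TT19}, and the sharp decay for small potentials and $d\ge3$ is the subject of \cite{A26}.

Two methods are in use. The first classifies the threshold singularities of the resolvent one by one, following Jensen and Kato \cite{JK79}. For a general symbol no such list is available, since thresholds may come from arbitrary degenerate critical sets and band crossings. The second is the argument of Rodnianski and Schlag \cite{RS04}, which combines Kato smoothing \cite{K66} with the Christ--Kiselev lemma \cite{CK01}. It requires the local spectral densities of \emph{both} $H_0$ and $H$ to be bounded. This fails for $-\Delta$ on $\Z$ and $\Z^2$. It fails for the DFS with $-8d<\gamma<0$ in every dimension, because the symbol has a critical hypersurface.

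In this article we give a criterion that needs neither a classification nor bounded densities. We say that $H_0$ has \emph{isolated singularities} if there is a finite set $Z\subset\T^d$ outside which the number of distinct eigenvalues of $h$ is locally constant and no eigenvalue has a critical point. We consider two classes of perturbations.
\begin{itemize}
\item[(A)] $H_0$ is arbitrary, and $V$ is self-adjoint with finitely many nonzero matrix entries.
\item[(B)] $H_0$ has isolated singularities, and $V$ is multiplication by Hermitian matrices $V(x)$ with $|V(x)|=O(|x|^{-k})$ for every $k$.
\end{itemize}
Class (A) includes potentials, modified bonds and vacancies of any strength. Let $\Pac$ be the projection onto the absolutely continuous subspace of $H=H_0+V$. Let $\delta(H)$ be the supremum of all $\delta\in[0,1]$ such that, for every polynomially bounded sequence $u$,
\[
\|\mathbf 1_J(H)\Pac Vu\|_{\ell^2}^2\le C_u|J|^\delta\qquad\text{for all intervals $J$ with }|J|\le1 .
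\]
Put $q_*=2/\delta(H)\in[2,\infty]$. Our main result is the following.

\begin{theorem}\label{thm-main}
Assume \textup{(A)} or \textup{(B)}. Let $2<q<\infty$ and $2\le r\le\infty$, and consider the estimate
\begin{equation}\label{eq-pert}
\|e^{-itH}\Pac f\|_{L^q(\R;\ell^r)}\le C\|f\|_{\ell^2}.
\end{equation}
\begin{enumerate}
\item If $q>q_*$, then \eqref{eq-free} implies \eqref{eq-pert}.
\item If $q<q_*$, then \eqref{eq-pert} is false.
\end{enumerate}
In case \textup{(A)} the number $\delta(H)$ is rational. If the spectrum of $H_0$ lies in $(0,\infty)$, then both assertions also hold, with the same $q_*$, for the Klein--Gordon groups $e^{-it\sqrt{H_0}}$ and $e^{-it\sqrt H}\Pac$.
\end{theorem}

For most defects nothing is lost, however singular the thresholds of $H_0$ are.

\begin{theorem}\label{thm-generic}
Let $H_0$ be arbitrary and let $\Lambda\subset\Z^d$ be finite. Then $q_*=2$ for all real potentials supported in $\Lambda$ outside a proper algebraic subset. The same is true in the space of all Hermitian matrices supported in $\Lambda\times\Lambda$.
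\end{theorem}

\begin{corollary}\label{cor-models}
\textup{(a)} Let $d\ge1$, $\gamma\in\R$ and $H_0=\Delta^2-\gamma\Delta$, and let $\beta$ be the decay exponent of \cite[Theorem 1.1]{C26}. For $V$ generic as in Theorem \ref{thm-generic}, the estimate \eqref{eq-pert} holds whenever $2<q<\infty$ and $1/q\le\beta(1/2-1/r)$. The last inequality must be taken strict in the cases where the free decay has a logarithmic factor.

\textup{(b)} Let $d$ be odd and $H_0=-\Delta$. For every rapidly decreasing real potential, \eqref{eq-pert} holds whenever $4<q<\infty$ and $1/q\le\frac d3(1/2-1/r)$. For $d=3$ the number $4$ cannot be lowered.
\end{corollary}

\begin{remark}
The mechanism is the optical theorem: in the directions in which the free spectral density is large, the perturbed density is small. We show that this cancellation, which is exact at a single complex energy, persists between different energies up to a controlled power. As a result the interaction picture $e^{itH_0}e^{-itH}\Pac f$ has finite $p$-variation in case (A) for every $p>q_*$ (Theorem \ref{thm-var}). The passage from $p$-variation to Strichartz estimates is due to Koch and Tataru \cite{KoT05}; see also \cite{HHK09}. For the Euclidean Laplacian in low dimensions, substitutes for the failing free smoothing estimate were found in \cite{M08,MMT08}.
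\end{remark}

\begin{remark}
Theorem \ref{thm-main} does not decide the endpoint $q=q_*$, and it makes no assertion about pointwise $\ell^1\to\ell^\infty$ decay. We also do not know what happens for infinitely supported potentials when the singularities of $H_0$ are not isolated.
\end{remark}

Section \ref{sec-compare} compares the two spectral densities for an abstract perturbation of finite rank. Section \ref{sec-var} proves the variation estimate, and Section \ref{sec-lattice} applies it to lattices. Sharpness, Theorem \ref{thm-generic} and Corollary \ref{cor-models} are proved in Section \ref{sec-sharp}. The Appendix states the known results that we use.

\section{Comparison of spectral densities}\label{sec-compare}

In this section and the next, $K_0$ is a bounded self-adjoint operator with purely absolutely continuous spectrum on a Hilbert space $\mathcal H$. We put $K=K_0+W$, where $W$ is self-adjoint of finite rank $n\ge1$. Write
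\[
W=\Pi^*w\Pi,\qquad \Pi:\mathcal H\to\C^n,\qquad \Pi\Pi^*=I,
\]
with $w$ Hermitian and invertible. For $\im z>0$ set
\[
F(z)=\Pi(K_0-z)^{-1}\Pi^*,\qquad T(z)=(w^{-1}+F(z))^{-1}=w-w\Pi(K-z)^{-1}\Pi^*w,
\]
and
\[
M(z)=\im F(z),\qquad S(z)=-\im T(z).
\]
Here $\im X=(X-X^*)/2i$. Both $M(z)$ and $S(z)$ are positive definite, with norm $O(1/\im z)$.

Let $E_{K_0}$ and $E_K$ denote the spectral measures. Let $\rho$ be the density of the matrix measure $\Pi E_{K_0}\Pi^*$, and let $\sigma$ be the density of the absolutely continuous part of $w\Pi E_K\Pi^*w$. Almost everywhere, $\pi\rho(E)=M(E+i0)$ and $\pi\sigma(E)=S(E+i0)$. Both densities vanish outside the spectrum of $K_0$, and
\begin{equation}\label{eq-poisson}
M(E+iD)=\int\frac{D\,\rho(x)\dd x}{(x-E)^2+D^2},\qquad
S(E+iD)\ge\int\frac{D\,\sigma(x)\dd x}{(x-E)^2+D^2}.
\end{equation}
Let $\delta_W$ be the supremum of all $\delta\in[0,1]$ such that $\int_J\tr\sigma\le C|J|^\delta$ for all intervals $J$.

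We begin with the optical theorem.

\begin{lemma}\label{lem-optical}
Fix $D_0>0$. For $z=E+iD$ with $0<D\le D_0$,
\[
\big\|(M(z)+D)^{1/2}(S(z)+D)^{1/2}\big\|\le C .
\]
\end{lemma}

\begin{proof}
Write $T^{-1}=X+iM$ with $X$ Hermitian. Then $S=TMT^*$. Hence $M^{1/2}SM^{1/2}=YY^*$, where
\[
Y=M^{1/2}TM^{1/2}=(M^{-1/2}XM^{-1/2}+i)^{-1}.
\]
As $\|Y\|\le1$, we get $\tr(MS)\le n$. The square of the norm in the statement is at most
\[
\tr\big((M+D)(S+D)\big)\le n+D\tr M+D\tr S+nD^2\le C.\qedhere
\]
\end{proof}

To pass from Poisson averages to pointwise values we need some regularity. A \emph{log-polynomial} is a finite sum $\sum c_{a,k}z^a(\log z)^k$ with $c_{a,k}\in\C$, $a\in\mathbb Q$ and integers $k\ge0$. We regard it as a function on $\{\im z\ge0,\ z\ne0\}$, with $0\le\arg z\le\pi$.

\begin{definition}\label{def-exp}
We call $F$ \emph{expandable} if it extends continuously to the real axis outside a finite set, and if for every $E_0\in\R$ there is a matrix $\Theta$ of log-polynomials such that
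\[
F(E_0+z)=\Theta(z)+O(|z|^5)\qquad(z\to0,\ \im z\ge0).
\]
\end{definition}

Let $\mathcal K$ be the field of germs at $0^+$ generated over $\R$ by $\log x$ and the rational powers of $x$. It is closed under $\vartheta=x\,\mathrm d/\mathrm dx$. Every nonzero $\phi\in\mathcal K$ has a \emph{type} $(a,k)\in\mathbb Q\times\Z$, in the sense that, for some $c\neq0$,
\begin{equation}\label{eq-type}
\phi\sim c\,x^a(\log x)^k,\qquad
\frac{\vartheta\phi}{\phi}=a+\frac k{\log x}+O\Big(\frac1{\log^2x}\Big).
\end{equation}
We call $a$ the exponent of $\phi$.

\begin{lemma}\label{lem-structure}
Let $F$ be expandable. For every $E_0\in\R$ and each sign,
\[
\rho(E_0\pm x)=\rho_0(x)+O(x^2),\qquad \sigma(E_0\pm x)=\sigma_0(x)+O(x^2)\qquad(x\to0^+),
\]
where the real and imaginary parts of all entries of $\rho_0$ and $\sigma_0$ belong to $\mathcal K$. The nonzero elements of their real linear spans have exponents $>-1$ for $\rho_0$, and exponents $\ge\delta_W-1$ for $\sigma_0$. Moreover $\delta_W$ is rational.
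\end{lemma}

\begin{proof}
Take $E_0=0$. The expansion of $\rho$ is immediate. Put $\Theta_1=w^{-1}+\Theta$, so that $T^{-1}=\Theta_1+O(|z|^5)$. Since $\|T(iy)\|\le C/y$, the matrix $\Theta_1(iy)$ is invertible for small $y>0$, and its inverse is $O(1/y)$.

The modulus of a nonzero log-polynomial is comparable to $|z|^a\log^k(1/|z|)$ for some $a,k$, uniformly in $\arg z$. By Cramer's rule the same holds for each nonzero entry of $\Theta_1^{-1}$, now with $k\in\Z$. The bound on the imaginary axis forces $a\ge-1$. Hence $\Theta_1^{-1}=O(|z|^{-3/2})$ in the closed half-plane, and a Neumann series gives
\[
T(z)=\Theta_1(z)^{-1}+O(|z|^2).
\]
This yields the expansion of $\sigma$.

The entries of a nonnegative matrix are bounded by its trace, so it suffices to examine the traces. If $\tr\rho_0\neq0$, it has a type $(a,k)$ with $k\ge0$, and integrability of $\rho$ gives $a>-1$. If $\tr\sigma_0$ has exponent $a<0$, then $\int_0^x\tr\sigma(\pm y)\dd y\gtrsim x^{1+a+\eps}$ for every $\eps>0$, and so $1+a\ge\delta_W$.

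Finally, finitely many of these expansions cover the spectrum of $K_0$. Therefore $\delta_W$ is the minimum of $1$ and of the finitely many numbers $1+a$ coming from $\tr\sigma_0$.
\end{proof}

The next lemma is uniform over a whole space of germs. This matters because the eigenvectors of $\rho(E)$ and $\sigma(E)$ may rotate as $E$ approaches a threshold. The proof uses P\'olya's factorization of a linear differential operator \cite{P22}.

\begin{lemma}\label{lem-remez}
Let $\mathcal V\subset\mathcal K$ be a finite-dimensional real subspace whose nonzero elements have exponents $>-\alpha$. There are $C,\eta_0>0$ such that
\[
|\phi(x)|\le C\Big(\frac\eta x\Big)^\alpha\frac1\eta\int_{\eta/e}^\eta|\phi(y)|\dd y
\qquad(\phi\in\mathcal V,\ 0<x\le\eta\le\eta_0).
\]
\end{lemma}

\begin{proof}
The elements of $\mathcal V$ that are negligible compared with a fastest growing one form a subspace of codimension one. By induction, $\mathcal V$ has a basis $\phi_1,\dots,\phi_m$ with distinct types $(a_j,k_j)$.

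Put $b_1=\vartheta\phi_1/\phi_1$. For $j\ge2$,
\[
(\vartheta-b_1)\phi_j=\phi_j\,\frac{\vartheta(\phi_j/\phi_1)}{\phi_j/\phi_1}.
\]
By \eqref{eq-type}, this germ has type $(a_j,k_j)$ if $a_j\ne a_1$, and type $(a_j,k_j-1)$ if $a_j=a_1$. The new types are again distinct and have the same exponents. Repeating the step, we find $b_1,\dots,b_m\in\mathcal K$ with $b_j(x)\to a_j$ such that $(\vartheta-b_m)\cdots(\vartheta-b_1)$ annihilates $\mathcal V$.

For $\phi\in\mathcal V$ put $y_1=\phi$ and $y_{j+1}=(\vartheta-b_j)y_j$, so that $y_{m+1}=0$. In the variable $s=\log(1/x)$, the vector $y=(y_1,\dots,y_m)$ solves the triangular system
\[
y_j'=-b_jy_j-y_{j+1}.
\]
There is $\alpha'<\alpha$ such that $-b_j\le\alpha'$ for all $j$ and all large $s$. Solving from the last equation upwards, we get, for large $s_0$ and $s\ge s_0$,
\[
|y(s)|\le C(1+s-s_0)^me^{\alpha'(s-s_0)}|y(s_0)|\le Ce^{\alpha(s-s_0)}|y(s_0)| .
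\]

For the limiting system with constant coefficients $a_j$, a solution whose first component vanishes on an interval is zero. Hence $|y(s_0)|\le C\int_{s_0}^{s_0+1}|y_1|$ for that system. The fundamental matrix of our system on $[s_0,s_0+1]$ converges uniformly to the limiting one as $s_0\to\infty$. So the same inequality, with a larger constant, holds for our system when $s_0$ is large. Now take $s_0=\log(1/\eta)$.
\end{proof}

Fix a compact interval $\mathcal I$ containing the spectrum of $K_0$.

\begin{proposition}\label{prop-dom}
Let $F$ be expandable and let $\alpha>1-\delta_W$. There are a finite set $\Sigma\subset\mathcal I$ containing the endpoints of $\mathcal I$, a number $\alpha_0\in(0,1)$ and a constant $C$ with the following property. Put $d_\Sigma(E)=\dist(E,\Sigma)$. If $E\in\mathcal I\setminus\Sigma$ and
\[
d_\Sigma(E)+|E-E_*|\le3D,\qquad D\le3|\mathcal I|,
\]
then, as quadratic forms, with $z=E_*+iD$,
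\[
\rho(E)\le C\Big(\frac D{d_\Sigma(E)}\Big)^{\alpha_0}(M(z)+D),\qquad
\sigma(E)\le C\Big(\frac D{d_\Sigma(E)}\Big)^{\alpha}(S(z)+D).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-structure} and compactness, there is a finite set $\Sigma$ outside which $\rho$ and $\sigma$ are locally bounded. At each point of $\Sigma$, and on each side, apply Lemma \ref{lem-remez} to the span of the real and imaginary parts of the entries of $\sigma_0$. Do the same for $\rho_0$, with $\alpha_0\in(0,1)$ close enough to $1$. Choose one small $\eta_0$ that works for all these cases.

If $d_\Sigma(E)\ge\eta_0$, then $D\gtrsim1$ and the bounds are trivial. Otherwise $E=E_0\pm x$ with $E_0\in\Sigma$ and $x=d_\Sigma(E)$. Put $\eta=\min(\eta_0,3D)$, so that $x\le\eta\asymp D$. For a unit vector $c$, apply Lemma \ref{lem-remez} to $\langle\sigma_0c,c\rangle$. Since $\sigma\ge0$, $\sigma-\sigma_0=O(x^2)$ and $\alpha>0$, we obtain
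\[
\langle\sigma(E)c,c\rangle\le C\Big(\frac\eta x\Big)^\alpha
\Big(\frac1\eta\int_0^\eta\langle\sigma(E_0\pm y)c,c\rangle\dd y+\eta^2\Big).
\]
The points $E_0\pm y$ lie within $6D$ of $E_*$. So \eqref{eq-poisson} bounds the last bracket by $C\langle(S(z)+D)c,c\rangle$. The proof for $\rho$ is the same.
\end{proof}

\section{Finite-rank upper bounds}\label{sec-var}

Cut each component $(a,b)$ of $\mathcal I\setminus\Sigma$ at the points $a+2^{-j}(b-a)$ and $b-2^{-j}(b-a)$, $j\ge1$. We obtain a family $\mathcal W$ of intervals such that
\begin{equation}\label{eq-whitney}
|J|\le d_\Sigma(E)\le2|J|\qquad(E\in J\in\mathcal W).
\end{equation}
Only a bounded number of them have length in a given dyadic range. For $J,J'\in\mathcal W$ put
\[
D=D(J,J')=|J|+|J'|+\dist(J,J').
\]
Below, $\{I\}$ denotes an arbitrary finite family of non-overlapping bounded time intervals. Constants do not depend on this family.

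\subsection{One pair of energy intervals}

\begin{lemma}\label{lem-block}
Let $p\ge2$, $J,J'\in\mathcal W$ and $\psi\in L^2(J;\C^n)$. Put
\[
X_I=\Big\|\int_I\int_Je^{is(E'-E)}\psi(E)\dd E\dd s\Big\|_{L^2(J',\,\mathrm dE')}.
\]
Then
\[
\Big(\sum_IX_I^p\Big)^{1/p}\lesssim\Big(\frac{|J'|}D\Big)^{\frac12}\Big(\frac{|J|}D\Big)^{\frac12-\frac1p}\|\psi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\|\psi\|_{L^2}=1$. If $\dist(J,J')<D/10$, then \eqref{eq-whitney} gives $|J|\asymp|J'|\asymp D$. In this case two applications of Plancherel's theorem give $\sum X_I^2\lesssim1$, which suffices.

Suppose $\dist(J,J')\ge D/10$. For fixed $E'\in J'$ define
\[
\Psi(s)=\int_Je^{is(E'-E)}\frac{\psi(E)}{i(E'-E)}\dd E .
\]
The double integral for $I=[a,b]$ equals $\Psi(b)-\Psi(a)$, and
\[
\|\Psi\|_{L^2}\lesssim D^{-1},\qquad\|\Psi'\|_{L^2}\lesssim1,\qquad\|\Psi\|_{L^\infty}\lesssim|J|^{1/2}D^{-1}.
\]
For every interval $I=[a,b]$ we have
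\[
|\Psi(b)-\Psi(a)|^2\lesssim\int_I\big(D|\Psi|^2+D^{-1}|\Psi'|^2\big).
\]
For $|I|\le1/D$ this is the Cauchy--Schwarz inequality. For $|I|>1/D$ it follows from the Sobolev inequality on the subintervals of length $1/D$ at the two ends of $I$. Summing over $I$ and integrating over $J'$, we get
\[
\sum_IX_I^2\lesssim\frac{|J'|}D,\qquad \sup_IX_I^2\lesssim\frac{|J|\,|J'|}{D^2}.
\]
The lemma follows from $\|X\|_{\ell^p}\le\|X\|_{\ell^2}^{2/p}\|X\|_{\ell^\infty}^{1-2/p}$.
\end{proof}

\subsection{Variation of the interaction picture}

\begin{theorem}\label{thm-var}
Let $F$ be expandable and let $2/\delta_W<p<\infty$. For $f$ in the absolutely continuous subspace of $K$, put $v(t)=e^{itK_0}e^{-itK}f$. Then
\[
\Big(\sum_{I=[a,b]}\|v(b)-v(a)\|^p\Big)^{1/p}\le C_p\|f\| .
\]
\end{theorem}

\begin{proof}
Put $g(s)=w\Pi e^{-isK}f$. The vector measure $w\Pi E_K(\cdot)f$ has a density $\Gamma$. For every bounded Borel function $c:\R\to\C^n$, the Cauchy--Schwarz inequality in $\mathcal H$ gives
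\[
\Big|\int\langle\Gamma,c\rangle\dd E\Big|\le\|f\|\Big(\int\langle\sigma c,c\rangle\dd E\Big)^{1/2}.
\]
By the Riesz representation theorem, $\Gamma=\sigma^{1/2}\varphi$ with $\|\varphi\|_{L^2}\le\|f\|$. Thus
\[
g=\sum_{J\in\mathcal W}g_J,\qquad g_J(s)=\int_Je^{-isE}\sigma(E)^{1/2}\varphi(E)\dd E .
\]
The series converges uniformly because $\Gamma\in L^1$.

Since $v'(s)=-ie^{isK_0}\Pi^*g(s)$, the spectral theorem gives
\begin{equation}\label{eq-increment}
\|v(b)-v(a)\|^2=\int\Big|\rho(E')^{1/2}\int_Ie^{isE'}g(s)\dd s\Big|^2\dd E'
\le\sum_{J'}\Big(\sum_JY_I(J,J')\Big)^2,
\end{equation}
where
\[
Y_I(J,J')=\Big\|\rho(E')^{1/2}\int_Ie^{isE'}g_J(s)\dd s\Big\|_{L^2(J')}.
\]

Choose $\alpha$ with $1-\delta_W<\alpha<1-2/p$, and let $\Sigma$ and $\alpha_0$ be given by Proposition \ref{prop-dom}. Fix $J,J'$ and a point $E_*\in J$. With $z=E_*+iD$, write $\widetilde M=M(z)+D$ and $\widetilde S=S(z)+D$. Proposition \ref{prop-dom} and \eqref{eq-whitney} give
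\[
\sigma\lesssim(D/|J|)^\alpha\widetilde S\quad\text{on }J,\qquad
\rho\lesssim(D/|J'|)^{\alpha_0}\widetilde M\quad\text{on }J'.
\]
In particular $\sigma^{1/2}\varphi=\widetilde S^{1/2}\psi$ on $J$, with $|\psi|\lesssim(D/|J|)^{\alpha/2}|\varphi|$. The matrices $\widetilde M$ and $\widetilde S$ are constant, so they can be taken out of the integrals. With $X_I$ as in Lemma \ref{lem-block},
\[
Y_I(J,J')\lesssim(D/|J'|)^{\alpha_0/2}\,\|\widetilde M^{1/2}\widetilde S^{1/2}\|\,X_I .
\]
Lemmas \ref{lem-optical} and \ref{lem-block} now yield
\[
\Big(\sum_IY_I(J,J')^p\Big)^{1/p}\lesssim
\Big(\frac{|J'|}D\Big)^{\frac{1-\alpha_0}2}\Big(\frac{|J|}D\Big)^{\frac12-\frac1p-\frac\alpha2}\|\varphi\|_{L^2(J)} .
\]
Both exponents are positive, and $D\ge\max(|J|,|J'|)$. Hence the coefficient is at most
\[
B(J,J')=\min\big(|J|/|J'|,\ |J'|/|J|\big)^\eps
\]
for some $\eps>0$. The row and column sums of $B$ are bounded. Since $p\ge2$, \eqref{eq-increment}, Minkowski's inequality and Schur's test give
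\[
\Big(\sum_I\|v(b)-v(a)\|^p\Big)^{1/p}
\lesssim\Big(\sum_{J'}\Big(\sum_JB(J,J')\|\varphi\|_{L^2(J)}\Big)^2\Big)^{1/2}\lesssim\|f\|.\qedhere
\]
\end{proof}

Together with Lemma \ref{lem-step}, this gives the form in which the theorem will be used.

\begin{proposition}\label{prop-transfer}
Let $\mathcal H=\ell^2$, let $F$ be expandable, and let $2/\delta_W<q<\infty$. If $K_0$ satisfies the $L^q\ell^r$ Strichartz estimate, then so does $K$ on its absolutely continuous subspace.
\end{proposition}

\begin{proof}
Write $e^{-itK}f=e^{-itK_0}v(t)$, and apply Theorem \ref{thm-var} and Lemma \ref{lem-step} with $2/\delta_W<p<q$.
\end{proof}

\section{Application to lattices}\label{sec-lattice}

Write $R_0(z)=(H_0-z)^{-1}$. A function that is holomorphic in the upper half-plane and $C^6$ up to the real axis has a Taylor polynomial in $z$ at each real point. Adding such a function therefore preserves expandability.

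\subsection{Finitely supported perturbations}

\begin{lemma}\label{lem-green}
The spectrum of $H_0$ is purely absolutely continuous. For finitely supported $u$ and $v$, the function $\langle R_0(z)u,v\rangle$ is expandable, and it continues holomorphically across the real axis outside a finite set.
\end{lemma}

\begin{proof}
By polarization we may take $u=v$. The spectral distribution function of $u$ is
\[
\mathcal N(E)=(2\pi)^{-d}\int_{\T^d}\big\langle\mathbf 1_{(-\infty,E]}(h(\xi))\widehat u(\xi),\widehat u(\xi)\big\rangle\dd\xi .
\]
The spectral projection $\mathbf 1_{(-\infty,E]}(X)$ is a semialgebraic function of $(E,X)$, and $\widehat u$ is a trigonometric polynomial. So the integrand is bounded and globally subanalytic, and Theorem \ref{thm-CLR} applies. The function $\mathcal N$ is monotone and piecewise analytic. It is continuous because $H_0$ has no eigenvalues. Hence it is absolutely continuous, which proves the first assertion.

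The density $\mathcal N'$ is analytic outside a finite set, which gives the holomorphic continuation. On each side of a point $E_0$, it is a convergent series of terms $x^a\log^kx$, where $x=|E-E_0|$. The exponents $a>-1$ are rational with bounded denominators, and $k$ is bounded. Subtracting the terms with $a\le8$ on $(E_0-\eps,E_0+\eps)$ leaves a density that is $C^7$ near $E_0$. Its Cauchy transform is $C^6$ up to the axis near $E_0$.

For the subtracted terms take $E_0=0$ and use
\[
\int_0^\eps\frac{x^a\dd x}{x-z}=-\frac{\pi(-z)^a}{\sin\pi a}+\sum_{j\ge0}\frac{\eps^{a-j}}{a-j}z^j,
\qquad|z|<\eps,\quad z\notin[0,\eps),\quad a>-1 .
\]
At an integer $a$ the two poles on the right cancel and leave a logarithm. Differentiating in $a$ shows that each term $x^a\log^kx$ contributes a log-polynomial plus a function holomorphic near $0$. The terms on the negative side are handled by reflection.
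\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1) in case \textup{(A)}]
We may assume $V\neq0$. Take $K_0=H_0$ and $W=V$. The range of $V$ consists of finitely supported vectors, so $F$ is expandable by Lemma \ref{lem-green}. The absolutely continuous spectral density of $Vu$ is $\langle\sigma c,c\rangle$ with $c=\Pi u$. Hence $\delta(H)=\delta_W$, which is rational by Lemma \ref{lem-structure}. Now apply Proposition \ref{prop-transfer}.
\end{proof}

\subsection{Rapidly decreasing potentials}\label{ssec-decay}

Assume (B). We split $V$ into a part of finite rank and a small part that does not see the thresholds. Let $\ell^2_s$ be the space with norm $\|u\|_s=\|\langle x\rangle^su\|_{\ell^2}$.

\begin{lemma}\label{lem-jets}
There is an integer $L$ with the following property. Let $s>L+d/2$ and $u,v\in\ell^2_s$. Suppose that $\widehat u$ or $\widehat v$ vanishes on $Z$ together with all derivatives of order less than $L$. Then
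\[
|\langle e^{-itH_0}u,v\rangle|\le C(1+|t|)^{-8}\|u\|_s\|v\|_s .
\]
Consequently $\langle R_0(z)u,v\rangle$ has derivatives up to order $6$ that are continuous and $O(\|u\|_s\|v\|_s)$ on the closed upper half-plane.
\end{lemma}

\begin{proof}
On each of the finitely many components of $\T^d\setminus Z$, the distinct eigenvalues $\omega_j$ and their projections $\pi_j$ are analytic and globally subanalytic. By the \L ojasiewicz inequality, the derivatives of order at most $8$ of $\pi_j$ and of $\nabla\omega_j/|\nabla\omega_j|^2$ are $O(\dist(\xi,Z)^{-m})$ for some $m$. Integrate by parts eight times in
\[
\int e^{-it\omega_j}\langle\pi_j\widehat u,\widehat v\rangle\dd\xi .
\]
We have $\|\widehat u\|_{C^L}\lesssim\|u\|_s$, and likewise for $v$. If $L\ge9m+9$, the resulting integrands are $O(\|u\|_s\|v\|_s)$ and there are no boundary terms at $Z$. The last assertion follows from $R_0(z)=i\int_0^\infty e^{itz}e^{-itH_0}\dd t$.
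\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1) in case \textup{(B)}]
Fix $s>L+d/2$. Let $\chi(x)$ be the orthogonal projection onto $\ran V(x)$, and put $\mathcal E=\{u\in\ell^2_s:\chi u=u\}$.

\emph{The splitting.} The jet of order $L-1$ of $\widehat u$ on $Z$ is a bounded linear function of $u\in\mathcal E$ with values in a finite-dimensional space. Finitely supported vectors are dense in $\mathcal E$. So there are finitely supported $e_1,\dots,e_k\in\mathcal E$ and vectors $y_1,\dots,y_k\in\ell^2_{-s}$ such that
\[
Qu=u-\sum_i\langle u,y_i\rangle e_i
\]
has zero jet for every $u\in\mathcal E$. Define a bounded operator $A$ on $\ell^2$ by $A^*=Q\chi\langle x\rangle^{-s}$. For $\nu>0$ put
\[
V_\nu=\mathbf 1_{|x|>\nu}V,\qquad w_\nu=\langle x\rangle^{2s}V_\nu,\qquad
V'=A^*w_\nu A=QV_\nu Q^*,
\]
and set $H_1=H_0+V'$ and $W=V-V'$. Then
\[
W=\mathbf 1_{|x|\le\nu}V+(1-Q)V_\nu+QV_\nu(1-Q^*).
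\]
Thus $W$ is self-adjoint and has finite rank. Its range is spanned by vectors of the form $Vu$ with $u$ polynomially bounded. In particular $\ran W\subset\mathcal E$.

\emph{From $H_0$ to $H_1$.} By Lemma \ref{lem-jets}, $AR_0(z)A^*$ is bounded uniformly in $z\notin\R$. Since $\|w_\nu\|\to0$, we may fix $\nu$ so that $\|w_\nu\|\sup_z\|AR_0(z)A^*\|\le1/2$. By Theorem \ref{thm-kato}, $H_1$ is unitarily equivalent to $H_0$, and $A$ is smooth for both operators. For $v(t)=e^{itH_0}e^{-itH_1}f$ we obtain
\[
\|v(b)-v(a)\|=\Big\|\int_a^be^{isH_0}A^*w_\nu Ae^{-isH_1}f\dd s\Big\|
\lesssim\|Ae^{-isH_1}f\|_{L^2([a,b];\ell^2)} .
\]
So the $2$-variation of $v$ is $O(\|f\|)$. By Lemma \ref{lem-step}, $H_1$ inherits \eqref{eq-free}.

\emph{From $H_1$ to $H$.} We may assume $W\ne0$. Take $K_0=H_1$, so that $K=H$. The resolvent identity gives
\[
F=\Pi R_0\Pi^*-\Pi R_0A^*\,w_\nu\,(1+AR_0A^*w_\nu)^{-1}AR_0\Pi^* .
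\]
By Lemma \ref{lem-jets}, the second term is $C^6$ up to the real axis. By the same lemma, for $u,v\in\ran W$ the function
\[
\langle R_0u,v\rangle-\langle R_0(1-Q)u,(1-Q)v\rangle
\]
is $C^6$ up to the axis. The vectors $(1-Q)u$ and $(1-Q)v$ are finitely supported. Hence $F$ is expandable by Lemma \ref{lem-green}. The description of $\ran W$ gives $\delta_W\ge\delta(H)$, and Proposition \ref{prop-transfer} completes the proof.
\end{proof}

\subsection{The Klein--Gordon equation}

Suppose that the spectrum of $K_0$ lies in $(0,\infty)$, and choose $\mathcal I\subset(0,\infty)$. Let $f$ lie in the absolutely continuous subspace of $K$, on which $K$ is positive. Put $u=e^{-it\sqrt K}f$, $\Omega=\sqrt{K_0}$ and
\[
v_\pm=\tfrac12e^{\pm it\Omega}(u\pm i\Omega^{-1}u').
\]
Since $u''+K_0u=-Wu$, we have
\[
u=e^{-it\Omega}v_++e^{it\Omega}v_-,\qquad v_\pm'=\mp\tfrac i2e^{\pm it\Omega}\Omega^{-1}Wu .
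\]
The operator $\Omega^{-1}$ is bounded. The proof of Theorem \ref{thm-var} therefore applies to $v_\pm$, provided that Lemma \ref{lem-block} holds with the phase $s(E'-E)$ replaced by $s(\pm\sqrt{E'}-\sqrt E)$.

For the upper sign this is a bi-Lipschitz change of variables. For the lower sign, $|\sqrt{E'}+\sqrt E|\asymp1$. The second part of the proof of the lemma then gives the bound with $D$ replaced by $1$, which is stronger because $D\lesssim1$. Lemma \ref{lem-step}, applied to $\Omega$ and to $-\Omega$, yields Proposition \ref{prop-transfer} for the square roots.

In case (B), the step from $H_0$ to $H_1$ uses the same functions $v_\pm$. By the characterization of smoothness in Theorem \ref{thm-kato}, $A$ is also smooth for $\pm\sqrt{H_0}$ and $\sqrt{H_1}$, so the $2$-variation of $v_\pm$ is $O(\|f\|)$. This proves Theorem \ref{thm-main}(1) for the Klein--Gordon groups.

\section{Sharpness}\label{sec-sharp}

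\subsection{Necessity of the local condition}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Suppose that \eqref{eq-pert} holds. Let $u$ be polynomially bounded, so that $v=Vu\in\ell^1$. For an interval $J$ with $|J|\le1$, put
\[
f=\mathbf 1_J(H)\Pac v,\qquad \mu=\|f\|_{\ell^2}^2 .
\]
For $|t|\le1/|J|$, the spectral theorem gives $|\langle e^{-itH}f,v\rangle|\ge\mu\cos\frac12$. Hence
\[
\mu\,|J|^{-1/q}\lesssim\|v\|_{\ell^1}\|e^{-itH}f\|_{L^q\ell^r}\lesssim\|v\|_{\ell^1}\mu^{1/2}.
\]
Thus $\mu\le C_u|J|^{2/q}$, which implies $q\ge q_*$. For $\sqrt H$ the same argument works on $|t|\le c/|J|$.
\end{proof}

\subsection{Generic defects}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Let $\Pi$ be the restriction to $\Lambda$, and write $V=\Pi^*w\Pi$. We may assume that $w$ is invertible, and we put $X=w^{-1}$. It suffices to show that $\sigma$ is bounded for generic $X$.

The function $F$ does not depend on $V$. By Lemma \ref{lem-green}, it continues holomorphically across the real axis outside a finite set $\Sigma_0$. Near a point outside $\Sigma_0$, the matrix $T=(X+F)^{-1}$ is meromorphic. There the entries of $\sigma$ are restrictions of meromorphic functions. They are integrable, so they are bounded.

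Now let $E_0\in\Sigma_0$, and put $G(E)=(i+F(E+i0))^{-1}$. Since $\im F\ge0$, we have $\|G\|\le1$. By expandability, the real and imaginary parts of the entries of $G(E_0\pm x)$ differ by $o(1)$ from bounded elements of $\mathcal K$. So the one-sided limits $G_{E_0,\pm}$ exist. The identity
\[
T=G\big(1+(X-i)G\big)^{-1}
\]
shows that $T(E+i0)$, and hence $\sigma$, is bounded near $\Sigma_0$ whenever
\[
P(X)=\prod_{E_0\in\Sigma_0}\prod_\pm\det\big(1+(X-i)G_{E_0,\pm}\big)\ne0 .
\]
The polynomial $P$ satisfies $P(iI)=1$. Therefore it does not vanish identically on the real multiples of $I$. In particular it is nonzero on the real diagonal matrices and on the Hermitian matrices. Multiplying $P(w^{-1})$ by a sufficiently high power of $\det w$ gives a nonzero polynomial in $w$, and $q_*=2$ outside its zero set.
\end{proof}

\subsection{The two models}

\begin{proof}[Proof of Corollary \ref{cor-models}]
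For (a), the free estimates follow from \cite[Theorem 1.1]{C26} and \cite{KT98}. Now apply Theorems \ref{thm-main} and \ref{thm-generic}.

For (b), the free estimates are those of \cite{SK05}. The symbol of $-\Delta$ has finitely many critical points, all nondegenerate, so (B) holds. For finitely supported $u,v$ and $t\ge1$, stationary phase expresses $\langle e^{-itH_0}u,v\rangle$ as a finite sum of terms $c\,e^{-itE_j}t^{-d/2-k}$, with integers $k\ge0$, plus $O(t^{-8})$. Since $d$ is odd,
\[
\int_1^\infty e^{itz}t^{-d/2-k}\dd t=c_kz^{d/2+k-1}+\text{(an entire function)} .
\]
So in Section \ref{ssec-decay} each matrix $\Theta$ can be taken to be a Laurent polynomial in $z^{1/2}$. Then $\tr\sigma_0$ is a rational function of $x^{1/2}$. It is integrable, so it is $O(x^{-1/2})$. Hence $\delta_W\ge1/2$, and the argument of Section \ref{ssec-decay} proves \eqref{eq-pert} for $q>4$.

For sharpness, take $d=3$ and let $V$ be a potential of strength $w$ at the origin. At the bottom of the spectrum $\rho(x)\sim c\sqrt x$, and
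\[
F(z)=F(0)+i\pi c\sqrt z+O(|z|),\qquad F(0)>0,\quad c>0 .
\]
For $w=-1/F(0)$ we get $\sigma(x)\asymp x^{-1/2}$ as $x\to0^+$. Thus $q_*=4$, and Theorem \ref{thm-main}(2) applies.
\end{proof}

\begin{remark}
For $d=4$ the same example has $F(z)=F(0)-cz\log z+O(|z|)$ with $c>0$. Then $\sigma(x)\asymp x^{-1}\log^{-2}x$ and $q_*=\infty$. So a single impurity can destroy every Strichartz estimate with $2<q<\infty$.
\end{remark}

\section{Appendix}

\subsection{Subanalytic functions}

We use the convention $\widehat f(\xi)=\sum_xe^{-ix\cdot\xi}f(x)$ and identify $\T^d$ with $[-\pi,\pi]^d$. A function is globally subanalytic if it is definable in the real field with restricted analytic functions. This class contains the semialgebraic functions and the restrictions of analytic functions to compact cubes. It is closed under algebraic operations, composition and differentiation. By the \L ojasiewicz inequality, a continuous globally subanalytic function on $\T^d\setminus Z$ is $O(\dist(\xi,Z)^{-m})$ for some $m$. See \cite{BM88}.

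The first assertion below is due to Comte, Lion and Rolin \cite{CLR00}; see also \cite[Theorem 1.3]{CM11}. The second follows from it by Puiseux's theorem.

\begin{theorem}\label{thm-CLR}
Let $\Phi$ be bounded and globally subanalytic on $\R\times[-\pi,\pi]^d$. Then $\int\Phi(E,\xi)\dd\xi$ is a finite sum of finite products of globally subanalytic functions of $E$ and logarithms of positive such functions. In particular it is analytic outside a finite set. On each side of every point $E_0$ it equals
\[
\sum_{k=0}^{k_0}A_k(x^{1/m})\log^kx,\qquad x=|E-E_0|,
\]
where the $A_k$ are convergent Laurent series with finite principal parts.
\end{theorem}

\subsection{Kato smoothing}

A bounded operator $A$ is \emph{smooth} for a self-adjoint operator $K$ if $\|Ae^{-itK}f\|_{L^2(\R;\mathcal H)}\le C\|f\|$. By duality this gives $\|\int e^{isK}A^*g(s)\dd s\|\le C\|g\|_{L^2(\R;\mathcal H)}$. The following results are Kato's \cite{K66}; see also \cite[Section XIII.7]{RS78}.

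\begin{theorem}\label{thm-kato}
The operator $A$ is smooth for $K$ if and only if $\|A\mathbf 1_J(K)\|^2\le C|J|$ for all intervals $J$. Suppose that
\[
C_A=\sup_{z\notin\R}\|A(K-z)^{-1}A^*\|<\infty,
\]
and let $w$ be self-adjoint with $C_A\|w\|<1$. Then $K+A^*wA$ is unitarily equivalent to $K$, and $A$ is smooth for both operators.
\end{theorem}

\subsection{Functions of bounded \texorpdfstring{$p$}{p}-variation}

This is the embedding $V^p\subset U^q$ of \cite{KoT05,HHK09}, in the form that we need.

\begin{lemma}\label{lem-step}
Let $1\le p<q<\infty$ and $2\le r\le\infty$, and let $K_0$ satisfy the $L^q\ell^r$ Strichartz estimate. Let $v:\R\to\ell^2$ be continuous. Suppose that $\sup_t\|v(t)\|\le1$, and that $\sum\|v(b)-v(a)\|^p\le1$ for every finite family of non-overlapping intervals $[a,b]$. Then $\|e^{-itK_0}v(t)\|_{L^q\ell^r}\le C$.
\end{lemma}

\begin{proof}
Work on a compact time interval. For $m\ge0$, define a step function $v_m$ by freezing $v$ and restarting each time that $v$ has moved by $2^{-m}$. Then $\|v-v_m\|_{L^\infty\ell^2}\le2^{-m}$, and $v_m$ has at most $2^{mp}+1$ steps. Put $v_{-1}=0$. The difference $v_m-v_{m-1}$ has $O(2^{mp})$ steps, each of norm $O(2^{-m})$. Applying the Strichartz estimate on each step, we get
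\[
\|e^{-itK_0}(v_m-v_{m-1})\|_{L^q\ell^r}\lesssim2^{-m(1-p/q)} .
\]
Sum over $m$, and use Fatou's lemma and $\ell^2\subset\ell^r$. The bound does not depend on the time interval.
\end{proof}

\end{document}
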